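# Optimal pointwise decay and the law of motion of a perturbed viscous shock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spectrally stable viscous shocks of any amplitude and type in hyperbolic–parabolic systems, under small perturbations decaying like $|x|^{-\rho}$, $1<\rho\le 3/2$. The solution equals a modulated profile plus diffusion waves, with an error that is $O(t^{-\rho})$ in the shock layer and on every noncharacteristic ray. For $\rho=3/2$ this removes the extra terms in the remainder bounds of Howard–Raoofi and Howard–Raoofi–Zumbrun. It improves the best known decay in the layer, and of the shock speed, from $t^{-1}$ to $t^{-3/2}$. We also compute the leading term of the shock position, which shows that these exponents are optimal.

## 1. Introduction

### 1.1 Setting

Let $\bar U(x)$ be a standing profile, with limits $U_\pm\in\mathbb R^n$, of

$$U_t=\mathcal M(U):=\big(B(U)U_x-F(U)\big)_x,\qquad B=\begin{pmatrix}0&0\\ b_1&b_2\end{pmatrix},\quad \operatorname{Re}\operatorname{spec}b_2>0 .$$

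We assume throughout the structural and spectral hypotheses of [HR]. In suitable variables $W=(W^I,W^{II})$, after multiplication by an invertible matrix, the system reads

$$A^0W_t+\tilde AW_x=(\tilde BW_x)_x+(0,\tilde g),$$

and the following hold.

- **(A1)** $A^0>0$ and $\tilde A_{11}$ are symmetric, and $\tilde A$ is symmetric at the end states.
- **(A2)** No eigenvector of $dF(U_\pm)$ lies in $\ker B(U_\pm)$.
- **(A3)** $\tilde B=\operatorname{diag}(0,\tilde b)$ with $\tilde b+\tilde b^T>0$, and $\tilde g$ is quadratic in $W_x$.
- **(H0)** $F$, $B$ and the transformations are $C^8$.
- **(H1)** The eigenvalues of $\tilde A_{11}(A^0_{11})^{-1}$ are nonzero, of one sign, and of constant multiplicity.
- **(H2)** The eigenvalues $a_j^\pm$ of $dF(U_\pm)$ are real, distinct and nonzero.
- **(H3)** The nearby profiles joining $U_\pm$ form a smooth manifold $\{\bar U^\delta\}$, $\delta\in\mathbb R^\ell$, with $\bar U^0=\bar U$.
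- **(D)** The Evans function has exactly $\ell$ zeros in the closed right half-plane.

We do not restrict the type of the shock.

Let $l_j^\pm,r_j^\pm$ be dual left and right eigenvectors of $dF(U_\pm)$. A mode is *outgoing* if $\pm a_j^\pm>0$ and *incoming* otherwise. Let $\mathcal O$ be the set of outgoing speeds. Omitting the sign $\pm$, put

$$\Gamma=\tfrac12d^2F(U_\pm),\qquad \beta_j=l_jB(U_\pm)r_j>0,\qquad \gamma_j=l_j\Gamma(r_j,r_j).$$

Write $T=1+t$ and $\langle x\rangle=1+|x|$. The diffusion wave $\varphi_j=T^{-1/2}\Phi_j\big((x-a_jT)/\sqrt T\big)$ is the self-similar solution, with mass $m_j$, of

$$\varphi_t+a_j\varphi_x+\gamma_j(\varphi^2)_x=\beta_j\varphi_{xx}.$$

For small $m_j$, the Hopf–Cole formula gives $|\Phi_j(\xi)|+|\Phi_j'(\xi)|\lesssim|m_j|e^{-c\xi^2}$. Set

$$\varphi=\sum_{\text{outgoing}}\varphi_j^\pm r_j^\pm,\qquad v=U-\bar U^{\delta(t)}-\varphi,$$

$$R=T+|x|,\qquad d_a=\sqrt T+|x-at|,\qquad d=\min\Big\{R,\ \min_{a\in\mathcal O}d_a\Big\}.$$

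### 1.2 Previous results

Howard and Raoofi [HR] treat Lax and overcompressive shocks, for small $H^4$ perturbations decaying like $\langle x\rangle^{-3/2}$. They prove $|\delta-\delta_\infty|\lesssim T^{-1/2}$, $|\dot\delta|\lesssim T^{-1}$, and

$$|v|\lesssim\sum_{a\in\mathcal O}d_a^{-3/2}+\mathbf 1_{[a_1^-t,\,a_n^+t]}\Big[T^{-1/2}\sum_{a\in\mathcal O}(T^{1/3}+|x-at|)^{-3/4}+T^{-3/4}\langle x\rangle^{-1/2}\Big].\tag{1.1}$$

The best later results known to us are the following.

- Howard, Raoofi and Zumbrun [HRZ] replace the bracket by $\langle x\rangle^{-1/2}R^{-1/2}(|x|+\sqrt T)^{-1/2}$, with the same bounds on $\delta$. They assume $H^5$ data with two derivatives decaying like $\langle x\rangle^{-3/2}$. This extends Liu's theorem for weak shocks [L]. In the layer the bound is $T^{-3/4}$.
- Liu and Zeng [LZ2] treat weak Lax shocks with physical viscosity, tracking the dependence on shock strength and comparing with a fixed translate of the profile.
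- Howard–Zumbrun [HZ] and Raoofi–Zumbrun [RZ] treat shocks of all types, again with localization $\langle x\rangle^{-3/2}$. They obtain $T^{-1}$ in the layer and for $\dot\delta$. They do not obtain diffusion waves, whose masses are not determined by conservation in the undercompressive case.
- Yang and Zumbrun [YZ] prove orbital stability of Lax and undercompressive shocks for $L^1\cap H^4$ data. They note that convergence of the phase has so far required localization $\langle x\rangle^{-3/2}$. They ask whether, for undercompressive shocks, the phase converges at the rate of the tail of the data.

### 1.3 New results

**Theorem 1.** Fix $1<\rho\le3/2$. Let $U(0)=\bar U+u_0$, where

$$E_0:=\|u_0\|_{H^4}+\sup_x\langle x\rangle^\rho|u_0(x)|$$

is sufficiently small. Then the solution is global. There are a $C^1$ phase $\delta(t)$ and constants $\delta_\infty,m_j^\pm=O(E_0)$ such that

$$|v|\le CE_0\,d^{-\rho},\qquad|\dot\delta|\le CE_0T^{-\rho},\qquad|\delta-\delta_\infty|\le CE_0T^{1-\rho},\tag{1.2}$$

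$$|v_x|\le CE_0\big(R^{-1/2}d^{1/2-\rho}+e^{-\theta t}\langle x\rangle^{-\rho/2}\big).\tag{1.3}$$

The constants $C,\theta>0$ do not depend on $u_0$. The last term of (1.3) can be omitted if also $|u_0'|+|u_0''|\le E_0\langle x\rangle^{-\rho}$.

For $\rho=3/2$, this deletes the whole bracket in (1.1), and its replacement in [HRZ], with no additional hypothesis. It also gives convergence to diffusion waves for undercompressive and mixed shocks. For $\rho<3/2$ it answers the question of [YZ] for small data with power tails.

Let $L^\delta$ be the linearization of $\mathcal M$ at $\bar U^\delta$, and write $\langle f,g\rangle=\int fg\,dx$. An *adjoint mode* is a bounded $\ell\times n$ matrix function $\pi$, with $\pi'=O(e^{-c|x|})$ for $x\neq0$ and limits $\pi_\pm$, such that

$$\langle\pi,\partial_\delta\bar U^{\delta_\infty}\rangle=I,\qquad\langle\pi,L^{\delta_\infty}f\rangle=0,\qquad\pi_\pm r_j^\pm=0\tag{1.4}$$

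for all compactly supported $f\in H^2$ and all outgoing $j$. For pure Lax or overcompressive shocks, the outgoing $r_j^\pm$ and the columns of $\int\partial_\delta\bar U\,dx$ form a basis [HR]. In that case a unique constant matrix satisfies (1.4).

**Theorem 2.** In Theorem 1 an adjoint mode exists. For any adjoint mode and $t\ge1$,

$$\delta(t)-\delta_\infty=\frac{\kappa}{\sqrt t}-\sum_\pm\sum_{i\text{ in}}\pi_\pm r_i^\pm\int_{\pm y>|a_i^\pm|t}l_i^\pm u_0\,dy+O\big(E_0(t^{-\rho/2}+t^{2-2\rho})\big),$$

where

$$\kappa=\sum_\pm\mp\sum_{i\text{ in}}\ \sum_{j\text{ out}}\frac{l_i^\pm\Gamma_\pm(r_j^\pm,r_j^\pm)}{\sqrt{a_i^\pm(a_i^\pm-a_j^\pm)}}\,\|\Phi_j^\pm\|_{L^2}^2\ \pi_\pm r_i^\pm .$$

In particular, if $\rho=3/2$ and $u_0$ has compact support, then $\delta(t)=\delta_\infty+\kappa t^{-1/2}+O(t^{-3/4})$.

Section 8 deduces optimality and shows that $\kappa\ne0$ for generic data in isentropic gas dynamics. We do not recover the finer derivative bounds along characteristics in [HRZ]. Our constants depend on the shock strength, and we do not treat general $L^1$ data.

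**Method and credit.** We split the perturbation into two constant-state problems, coupled through the layer. The linearized shock operator enters the coupling only through a local decay estimate. A quadratic normal form removes the interaction of each wave with the other families, without any estimate of characteristic derivatives. Because the local rate $T^{-\rho}$ is integrable, neither $\delta_\infty$ nor the masses need to be known in advance.

The normal form is a version of Liu's cancellation argument [L], applied to the full perturbation. Yu [Y] used end-state Green functions for weak Boltzmann shocks. Lemma 5 localizes the damping estimate of Mascia and Zumbrun [MZ2], and local phase conditions are discussed in [Z]. Around constant states, tails of order $3/2$ appear in [LZ1, BPW], and Koike [K] found the rate $t^{-3/2}$ for the velocity of a point mass in a fluid.

## 2. Weights and convolutions

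Write $\sigma=1+s$, $\tau=1+t-s$, $I_\pm=\{\pm x\ge-1\}$ and $[f]_k(x)=\|f\|_{H^k(x-1,x+1)}$. The positive constants $c,\theta$ may decrease from line to line. Put $\rho'=\rho/2+1/4$, so that $\rho-\frac12\le\rho'\le1$. Define

$$k_\mu(x)=\mu^{2\rho-2}(\mu+|x|)^{1-2\rho},\qquad K_a(x,t)=k_{\sqrt T}(x-at).$$

The integral of $k_\mu$ is finite and independent of $\mu$. We use four weights:

$$D=R^{-\rho}\ \le\ \Xi=R^{-1/2}d^{1/2-\rho}\ \le\ \Psi=d^{-\rho}\ \le\ \Theta=R^{\rho-1}d^{1-2\rho}.$$

They are *temperate*: the ratio of their values at two space-time points a distance $h$ apart is $O((1+h)^{5/2})$.

We have $\sqrt T\le d\le R\lesssim\sqrt T\,d$, and $d_a\approx R$ for $|x|\gg T$. It follows that

$$\Theta\approx D+\sum_{b\in\mathcal O}K_b\lesssim T^{-1/2},\qquad\Xi^2=D\Theta,\qquad T^{-1/2}\Theta\le T^{1/2-\rho'}\Theta\lesssim\Xi\le T^{-\rho'},\tag{2.1}$$

$$T^{(1-\rho)/2}K_a\le d_a^{-\rho}\lesssim K_a+D,\qquad\min(K_a,K_b)\lesssim D\quad(a\ne b).\tag{2.2}$$

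If $a=a_i^\pm$ is incoming, then $d_a\approx R$ and $K_a\lesssim D$ on $I_\pm$. Hence for every $a=a_i^\pm$,

$$K_a\lesssim\Theta,\qquad d_a^{-\rho}\lesssim\Psi\qquad\text{on }I_\pm .\tag{2.3}$$

For convolution in space we have

$$K_a(t-s)*K_b(s)\lesssim k_{\sqrt T}\big(x-a(t-s)-bs\big),\tag{2.4}$$

$$K_a(t-s)*(\mu+|\cdot-as|)^{-\rho}\lesssim\mu^{1-\rho}K_a+d_a^{-\rho}\qquad(\mu\ge\sigma).\tag{2.5}$$

To see this, center the two factors $f,g$ at zero. For $|x|\ge\sqrt T$, use $f*g(x)\le\|f\|_1g(x/2)+\|g\|_1f(x/2)$. Otherwise use the better of the two $L^1$–$L^\infty$ bounds, together with $\max(\sigma,\tau)\ge T/2$.

Fix $\nu>0$, put $\Omega(y,s)=\Theta(y,s)+e^{-\nu|y|}$, and define

$$\mathcal J_0=\sigma^{-\rho}K_a(t-s)*\Omega(s),\qquad\mathcal J_1=\tau^{-1/2}\sigma^{-\rho'}K_a(t-s)*\Theta(s).$$

**Lemma 3.** For $a=a_i^\pm$ and $x\in I_\pm$:

(a) $\int_0^t(\mathcal J_0+\mathcal J_1)\,ds\lesssim K_a+\Xi$;

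(b) $\int_0^t\tau^{-1/2}(\mathcal J_0+\mathcal J_1)\,ds+\int_{t/2}^t\mathcal J_1\,ds\lesssim\Xi$;

(c) $\int_{\sqrt T-1}^t\mathcal J_0\,ds+\int_0^t\mathcal J_1\,ds\lesssim\Psi$.

*Proof.* We first establish three bounds:

$$\int_{t/2}^t\sigma^{-\rho}K_a(t-s)*e^{-\nu|\cdot|}\,ds\lesssim D,\tag{2.6}$$

$$\int_{s_0}^t\mathcal J_0\,ds\lesssim(1+s_0)^{1-\rho}K_a+d_a^{-\rho},\tag{2.7}$$

$$\int_{t/2}^t\mathcal J_1\,ds\lesssim\Xi.\tag{2.8}$$

The convolution in (2.6) is $O(K_a(x,t-s))$. Moreover $\int_0^\infty K_a(x,r)\,dr\lesssim1$ uniformly in $x$. Indeed, where $|x-ar|\ge|a|(1+r)/2$ the integrand is $O((1+r)^{-\rho})$. On the remaining set all values of $1+r$ are comparable, so the integrand is comparable to $k_\mu(x-ar)$ with a fixed $\mu$. This proves (2.6) for $|x|\lesssim T$. For $|x|\gg T$ the left side is $O(|x|^{1-2\rho})=O(D)$.

For (2.7), split $\Theta$ as in (2.1). The part $D$ is covered by (2.5) with $\mu=\sigma$. By (2.4), the part $K_b$ contributes at most a constant times

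$$\int_{s_0}^t\sigma^{-\rho}k_{\sqrt T}\big(x-at-(b-a)s\big)\,ds.$$

Where $|b-a|s\le d_a/2$, the kernel is $O(K_a)$. Elsewhere $b\ne a$, $\sigma\gtrsim d_a$, and the kernel has bounded integral in $s$. This gives the right side of (2.7). The part $e^{-\nu|y|}$ is the case $b=0$ of this computation for $s\le t/2$, and is covered by (2.6) for $s\ge t/2$.

In (2.8) we have $\sigma\approx T$. By (2.5), the part $D$ contributes $O(T^{1/2-\rho'}\Theta)=O(\Xi)$. For the part $K_b$, write the argument in (2.4) as $x-bt-(a-b)(t-s)$. The set where $|a-b|(t-s)\le d_b/2$ contributes $O(T^{1/2-\rho'}K_b)=O(\Xi)$. On its complement $d_b\lesssim\tau\le T$, so $R\approx T$. The contribution there is at most a constant times

$$T^{-\rho'}d_b^{-1/2}\lesssim T^{-1/2}d_b^{1/2-\rho}\lesssim\Xi.$$

Finally, $\mathcal J_1\lesssim(\sigma/T)^{1/2}\mathcal J_0$ for $s\le t/2$. With (2.7), (2.8) and (2.2), this gives (a).

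For (b), the range $s\le t/2$ gives $O(T^{-1/2}\Theta)$. On $s\ge t/2$, the $\Theta$-part of $\tau^{-1/2}\mathcal J_0$ is at most $\mathcal J_1$, so (2.6) and (2.8) apply.

For (c), use (2.7) with $1+s_0=\sqrt T$, and (2.8). The remaining integral of $\mathcal J_1$, over $\sigma\le\sqrt T$, is $O(T^{-1/4}(K_a+d_a^{-\rho}))=O(\Psi)$. ∎

## 3. Linear estimates

### 3.1 Cited results

We use the following published facts.

**(F1) Profiles** [MZ1; RZ, Lemma 2.1]. The end states are hyperbolic rest points of the profile equation. By the stable manifold theorem, there is $\alpha>0$ with $\partial_x^k\partial_\delta^i(\bar U^\delta-U_\pm)=O(e^{-\alpha|x|})$ on $I_\pm$, for $k\le6$, $i\le2$ and small $\delta$.

**(F2) Local theory** [MZ2, RZ]. Small $H^4$ perturbations give unique local solutions with $U-\bar U\in C_tH^4$. These continue while that norm stays small, and depend continuously on the data in $L^2$.

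**(F3) Dissipativity** [SK, MZ2]. At $U_\pm$ there are skew-symmetric matrices $\mathsf K_\pm$ with

$$Z\cdot\mathsf K_\pm(A^0)^{-1}\tilde AZ\ge c|Z|^2-C|Z^{II}|^2.$$

If $L_\pm$ is the linearization at $U_\pm$, the symbol of $S(t)=e^{tL_\pm}$ is $O(e^{-c\xi^2t/(1+\xi^2)})$.

**(F4) Green function** [MZ1; RZ, Proposition 3.1 and Corollary 3.2]. For small $\delta$, the operator $L^\delta$ generates a $C^0$ semigroup on $L^2$ with kernel $H+\partial_\delta\bar U^\delta(x)e(y,t)+\tilde G$, where:

- $H$ is a finite sum of transport operators with coefficients $O(e^{-ct})$, whose speeds are bounded and bounded away from zero.
- $e$ is bounded, and $|e(y,t)-\pi(y)|\lesssim e^{-ct}$ for $|y|\le ct$. Here $\pi=e(\cdot,\infty)$ satisfies $|\pi'|\lesssim e^{-c|y|}$ for $y\ne0$.
- For $\pm y\ge0$,

$$|\tilde G|\lesssim e^{-c(|x-y|+t)}+\sum_k\frac{e^{-c(x-y-a_k^\pm t)^2/t}}{\sqrt t}+\sum_{k\text{ in}}\sum_{b\in\mathcal O}\mathbf 1_{|y|\le|a_k^\pm|t}\frac{e^{-c(x-b(t-|y/a_k^\pm|))^2/t}}{\sqrt t}.$$

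For $t\ge1$, the kernel $\tilde G+\partial_\delta\bar U^\delta(e-\pi)$ is bounded. It is $O(e^{-ct})$ on $|x|+|y|\le ct$, because no speed vanishes. Also $\|H\|_{L^2\to L^2}\lesssim e^{-ct}$. Together with boundedness of the semigroup for $t\le1$, this gives, for each $\nu>0$, the **local decay estimate**

$$\big\|e^{-\nu|x|}\big(e^{tL^\delta}f-\partial_\delta\bar U^\delta\langle\pi,f\rangle\big)\big\|_{L^2}\lesssim e^{-\theta t}\|e^{\nu|x|}f\|_{L^2}.\tag{3.1}$$

We write $L=L^0$.

### 3.2 The end-state semigroups

Fix a sign. By (H2), for small $\xi$ the symbol of $L_\pm$ has analytic eigenvalues and projections

$$\lambda_i(\xi)=-\mathrm ia_i\xi-\beta_i\xi^2+O(\xi^3),\qquad\Pi_i(\xi)=r_il_i+O(\xi).$$

Take a smooth even cutoff $\chi_0$ with small support, equal to $1$ near $0$. Let $S_i(t)$ have symbol $\chi_0e^{t\lambda_i}\Pi_i$, and put $S_\infty=S-\sum_iS_i$.

A family has *order $m$* if its symbol is $p(\xi)e^{t\lambda_i(\xi)}$, where $p$ is smooth, supported in $\operatorname{supp}\chi_0$, and $O(\xi^m)$. Applying $\partial_x$, $\partial_t$, or $l_k$ with $k\ne i$, to $S_i$ raises its order by one. The family $S_i'=(\partial_t+a_i\partial_x)S_i$ has order two.

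Let $G_i$ be the kernel of $l_iS_ir_i$, and $G_i^*$ that of $e^{t(\beta_i\partial_x^2-a_i\partial_x)}$. Write $K_i=K_{a_i}$.

**Lemma 4.**

(a) A family of order $m$ has kernel $O(T^{-m/2}K_i)$. For $t\ge1$ and $m=0,1$, we have $|\partial_x^m(G_i-G_i^*)|\lesssim T^{-(m+1)/2}K_i$.

(b) $[S_\infty(t)f]_k(x)\lesssim e^{-\theta t}\sum_{y\in\mathbb Z}\langle x-y\rangle^{-5}[f]_k(y)$.

(c) If $\|f\|_{H^4}\le1$ and $|f|\le\langle x\rangle^{-\rho}$, then $|S_\infty(t)f|\lesssim D$ and $[S_\infty(t)f]_2\lesssim e^{-\theta t}\langle x\rangle^{-\rho/2}$.

*Proof.* (a) Remove the factor $e^{-\mathrm ia_i\xi t}$ from the symbol. For $j=0,2$, the $j$th derivative of what remains has $L^1$ norm $O(T^{(j-m-1)/2})$. The kernel is therefore $O(T^{(1-m)/2}d_{a_i}^{-2})$, which is $O(T^{-m/2}K_i)$. For $G_i-G_i^*$ the corresponding derivatives, $j\le2$, are $O(t^{(j-1)/2}e^{-c\xi^2t})$, and the same argument applies.

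(b) By a partition of unity and commutation with $\partial_x$, it suffices to take $k=0$ and $f$ supported in $[-1,1]$. By (F3), $\|S_\infty f\|_2\lesssim e^{-4\theta t}\|f\|_2$. The symmetric energy estimate with weight $(M^2+x^2)^{10}$ has growth rate $O(1/M)$. For large $M$ it gives $\|\langle x\rangle^{10}Sf\|_2\lesssim e^{2\theta t}\|f\|_2$. The same holds for $S_\infty$, since $\chi_0$ has a Schwartz kernel. Cauchy–Schwarz then gives $\|\langle x\rangle^5S_\infty f\|_2\lesssim e^{-\theta t}\|f\|_2$.

(c) Interpolation gives $[f]_2\lesssim\langle x\rangle^{-\rho/2}$. So (b) gives the second bound, and also the first for $|x|\lesssim T$.

For the remaining region, first take $f$ compactly supported and let $f_{x_0}=f(\cdot-x_0)$. As $x_0\to\pm\infty$,

$$e^{tL}f_{x_0}-S(t)f_{x_0}=\int_0^te^{(t-s)L}(L-L_\pm)S(s)f_{x_0}\,ds\to0\quad\text{in }L^2.$$

Translating back and passing to the limit in (F4), we get

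$$|S(t)f(x)|\lesssim\sum_k\int t^{-1/2}e^{-c(x-y-a_kt)^2/t}|f(y)|\,dy+\sup_ye^{-c|x-y|}|f(y)|.$$

This extends to general $f$ by truncation. For $|x|\gg T$ the right side is $O(D)$, and so is each $S_i(t)f$ by (2.5). ∎

## 4. The phase and localized damping

Choose an $\ell\times n$ matrix function $\psi\in C_c^\infty$, supported in a bounded interval $J$, with $\langle\psi,\partial_\delta\bar U^0\rangle=I$. By the implicit function theorem, define $\delta(t)$ through

$$\langle\psi,u(t)\rangle=0,\qquad u:=U-\bar U^{\delta(t)}.\tag{4.1}$$

Then $|\delta(0)|\lesssim E_0$ and

$$u_t=\mathcal M(\bar U^\delta+u)-\mathcal M(\bar U^\delta)-\partial_\delta\bar U^\delta\dot\delta.\tag{4.2}$$

We work on a time interval where $|\delta|+\|u\|_{H^4}\le\varepsilon$, with $\varepsilon$ small. Pairing (4.2) with $\psi$ and integrating by parts twice gives

$$|\dot\delta|\lesssim\|u\|_{L^2(J)}.\tag{4.3}$$

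Put $\|f\|_{k,x_0}^2=\sum_{j\le k}\int e^{-2\nu|x-x_0|}|\partial_x^jf|^2dx$.

**Lemma 5.** If $\varepsilon$ and $\nu\le\alpha/3$ are small enough, then, uniformly in $x_0$,

$$\|u(t)\|_{4,x_0}^2\lesssim e^{-2\theta t}\|u(0)\|_{4,x_0}^2+\int_0^te^{-2\theta(t-s)}\|u(s)\|_{0,x_0}^2\,ds.$$

*Proof.* As usual, the computation is justified by Friedrichs mollification. Let $V=W(U)-W(\bar U^\delta)$. For $k\le4$, the sums $\sum_{j\le k}|\partial_x^jV|$ and $\sum_{j\le k}|\partial_x^ju|$ are pointwise comparable. Put

$$X=\partial_x^3V,\qquad Z=\partial_x^4V,\qquad q=e^{-\alpha|x|}+\varepsilon+\nu,$$

$$\Lambda=|Z^{II}|+\sum_{j\le3}|\partial_x^jV|+e^{-\alpha|x|}|\dot\delta|.$$

The first three $x$-derivatives of $W$, and $W_t$, are $O(q)$. Solve the system for $W_t$, subtract the profile equation, and differentiate. Leibniz's rule gives

$$A^0Z_t+\hat AZ_x-\tilde BZ_{xx}=O\big(q|Z|+q|Z_x^{II}|+\Lambda\big),$$

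$$X_t+(A^0)^{-1}\tilde AZ=O\big(q|Z|+|Z_x^{II}|+\Lambda\big),\qquad V_t=O(\Lambda).$$

Here $\hat A-\tilde A$ comes from the terms quadratic in $W_x$, so it is $O(q)$ and has zero first block row. Thus $\hat A_{11}=\tilde A_{11}$ is symmetric, and it is definite by (H1). Also $\hat A-\hat A^T$ and $\hat A_x$ are $O(q)$.

Take the Goodman-type weight $\omega=e^{-2\nu|x-x_0|}g(x)$, where $g(0)=1$ and

$$g'/g=-\operatorname{sgn}(\tilde A_{11})\,C_*e^{-\alpha|x|}.$$

Pair the $Z$ equation with $2\omega Z$. Integrate by parts in the viscous term and in every term containing $Z_x^I$. This yields

$$\frac d{dt}\int\omega Z\cdot A^0Z\le\int\omega\Big[-c|Z_x^{II}|^2-cC_*e^{-\alpha|x|}|Z|^2+Cq|Z|^2+C'\Lambda\big(|Z|+|Z_x^{II}|+\Lambda\big)\Big],$$

where only $C'$ depends on $C_*$.

Let $\mathsf K(x)$ be smooth, skew-symmetric, and equal to $\mathsf K_\pm$ for $\pm x\ge1$. By (F3),

$$\begin{aligned}\frac d{dt}\int\omega Z\cdot\mathsf KX&=2\int\omega Z\cdot\mathsf KX_t-\int X_t\cdot(\omega\mathsf K)_xX\\&\le\int\omega\Big[-c|Z|^2+C|Z_x^{II}|^2+Cq|Z|^2+C'\Lambda\big(|Z|+|Z_x^{II}|+\Lambda\big)\Big].\end{aligned}$$

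Set $\mathcal E=\int\omega(Z\cdot A^0Z+c_1Z\cdot\mathsf KX+C_1|V|^2)$. Choose $c_1$ small, then $C_*$ large, then $\varepsilon$ and $\nu$ small. For large $C_1$, interpolation gives $\mathcal E\approx\|u\|_{4,x_0}^2$. By Young's inequality,

$$\dot{\mathcal E}\le-c\int\omega(|Z|^2+|Z_x^{II}|^2)+C\int\omega\Lambda^2.$$

Interpolation on unit intervals and (4.3) give, for any $\eta>0$,

$$\int\omega\Lambda^2\le\eta\int\omega(|Z|^2+|Z_x^{II}|^2)+C_\eta\int\omega|V|^2.$$

Hence $\dot{\mathcal E}+2\theta\mathcal E\lesssim\|u\|_{0,x_0}^2$, and we integrate. ∎

We fix this $\nu$ from now on.

## 5. The nonlinear estimate

Take a smooth partition $\chi^++\chi^-=1$ with $\operatorname{supp}\chi^\pm\subset I_\pm$. Put $z^\pm=\chi^\pm u$ and $z_i^\pm=l_i^\pm z^\pm$. We usually omit the sign.

Let $\zeta=\zeta(t_1)$ be the least number $\ge E_0$ such that, on $[0,t_1]$, for both signs and all $i$,

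$$|z_i|\le\zeta(K_i+\Xi),\qquad|z_x|\le\zeta T^{-\rho/2}\Theta^{1/2}.\tag{5.1}$$

By interpolation, $\zeta(0)\lesssim E_0$. Assume for now that $u_0\in C_c^\infty$. Lemma 5 and Gronwall's inequality show that $[u]_4$ decays exponentially in $x$ on bounded time intervals. So $\zeta$ is finite and continuous in $t_1$. Suppose $\zeta\le1$.

By (2.3), $|u|\lesssim\zeta\Theta$. Then (4.3), Lemma 5, and Lemma 5 integrated in $x_0$ give

$$|\delta|+\|u\|_{H^4}\lesssim\zeta,\qquad[u]_4\lesssim\zeta T^{-1/2},\qquad\zeta_0:=\sup_{t\le t_1}T^\rho\|u\|_{4,0}\lesssim\zeta.\tag{5.2}$$

### 5.1 Normal form

Define $N$ and $h$ by $N_x=\mathcal M(U_\pm+z)-L_\pm z$ and $h=\chi u_t-\mathcal M(U_\pm+z)$. Then

$$z_t=L_\pm z+N_x+h,\qquad N=-\Gamma(z,z)+O(|z||z_x|+|z|^3).\tag{5.3}$$

The function $h$ is supported in $I_\pm$. For $\pm x\ge1$ it consists of $-\partial_\delta\bar U^\delta\dot\delta$ and the difference between the increments of $\mathcal M$ at $\bar U^\delta$ and at $U_\pm$. Hence $[h]_2\lesssim e^{-\alpha|x|}([u]_4+|\dot\delta|)$. Moser's inequality gives $[N_x]_2\lesssim\|z\|_{L^\infty(x-1,x+1)}[z]_4$. Therefore

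$$[h]_2\lesssim\zeta_0T^{-\rho}e^{-\nu|x|}\lesssim\zeta_0D,\qquad[N_x]_2\lesssim\zeta^2T^{-1/2}\Theta\lesssim\zeta^2\Xi.\tag{5.4}$$

With $P=B(U_\pm)z_x+N$, equation (5.3) gives the exact identity

$$(\partial_t+a_j\partial_x)z_j^2=(2z_jl_jP)_x-2z_{j,x}l_jP+2z_jl_jh.$$

Fix $i$ and put

$$Q=\sum_{j\ne i}\frac{\Gamma(r_j,r_j)}{a_j-a_i}\,z_j^2.$$

The identity then yields

$$N_x=-\Gamma(r_i,r_i)(z_i^2)_x+(\partial_t+a_i\partial_x)Q+\partial_xf_1+f_0,\tag{5.5}$$

where

$$|f_1|\lesssim\sum_{j\ne k}|z_jz_k|+|z||z_x|+|z|^3,\qquad|f_0|\lesssim|z_x|^2+|z|^4+|z||h|.$$

From (5.1), (5.4) and (2.1)–(2.3) we obtain

$$\begin{gathered}|f_0|\lesssim\zeta^2T^{-\rho}\Omega,\qquad|f_1|+|Q_x|+|(z_i^2)_x|\lesssim\zeta^2T^{-\rho'}\Theta,\\|Q|\lesssim\zeta^2T^{-1/2}\Theta,\qquad z_i^2\lesssim\zeta^2(T^{-1/2}K_i+T^{-\rho'}\Theta).\end{gathered}\tag{5.6}$$

### 5.2 The outer estimate

Write $z=\sum_iz^{(i)}+z^{(\infty)}$, where $z^{(i)}=S_i(0)z$. Insert (5.5) in Duhamel's formula and integrate the $Q$ term by parts in time. With $g=z(0)-Q(0)=O(E_0\langle x\rangle^{-\rho})$,

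$$\begin{aligned}z^{(i)}(t)={}&S_i(t)g+\int_0^tS_i(t-s)(h+f_0)\,ds\\&+S_i(0)Q(t)+\int_0^t\big[\partial_xS_i(t-s)f_1+S_i'(t-s)Q\big]ds\\&-\int_0^t\partial_xS_i(t-s)\Gamma(r_i,r_i)z_i^2\,ds.\end{aligned}\tag{5.7}$$

We estimate the three lines on $I_\pm$, using Lemma 4(a) and (5.6).

*First line.* By (2.5), $|S_i(t)g|\lesssim E_0(K_i+D)$. The integrand is $O((\zeta_0+\zeta^2)\mathcal J_0)$.

*Second line.* The kernel of $S_i(0)$ is Schwartz, so $S_i(0)Q$ and its derivatives are $O(\zeta^2\Xi)$. The integrand is $O(\zeta^2\mathcal J_1)$. For its $Q$ term with $s\le t/2$, this follows from $\tau^{-1}\sigma^{-1/2}\le\tau^{-1/2}\sigma^{-\rho'}$. For $s\ge t/2$, write $S_i'$ as a family of order one composed with $\partial_x$, and use the bound on $Q_x$.

*Third line.* By (2.4) with $a=b$, the integrand is at most $C\zeta^2\big(\tau^{-1/2}\sigma^{-1/2}K_i(x,t)+\mathcal J_1\big)$.

Put $M=E_0+\zeta^2+\zeta_0$. Lemma 3(a) gives $|z^{(i)}|\lesssim M(K_i+\Xi)$.

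Now apply $\partial_x$, $\partial_x^2$, or $l_k$ with $k\ne i$, to (5.7). The initial term gains $T^{-1/2}$, and each integrand gains $\tau^{-1/2}$. By Lemma 3(b), the first two lines become $O(M\Xi)$. So does the part $s\le t/2$ of the third line, because $T^{-1/2}K_i\lesssim\Xi$. In the part $s\ge t/2$, move one derivative onto $z_i^2$. The integrand is then $O(\zeta^2\mathcal J_1)$, which Lemma 3(b) also covers. Thus

$$|l_kz^{(i)}|+|\partial_xz^{(i)}|+|\partial_x^2z^{(i)}|\lesssim M\Xi\qquad\text{on }I_\pm,\quad k\ne i.\tag{5.8}$$

By (5.4), Lemma 4(b) and temperateness,

$$[z^{(\infty)}-S_\infty(t)z(0)]_2\lesssim M\Xi.\tag{5.9}$$

Lemma 4(c) handles $S_\infty(t)z(0)$. Since $z=0$ off $I_\pm$, we conclude that

$$|z_i|\lesssim M(K_i+\Xi),\qquad|z_x|\lesssim M\Xi+E_0e^{-\theta t}\langle x\rangle^{-\rho/2}\lesssim MT^{-\rho/2}\Theta^{1/2}.\tag{5.10}$$

In other words, $\zeta\lesssim E_0+\zeta^2+\zeta_0$.

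The term $\zeta_0$ in $M$ arose only from the Duhamel integral of $h$. Therefore

$$Y^\pm:=S(t)z(0)+\int_0^tS(t-s)N_x\,ds$$

obeys the same estimates with $E_0+\zeta^2$ in place of $M$. Since $\Theta\lesssim T^{-\rho}\langle x\rangle^{5/2}$,

$$\sum_{k\le2}\|e^{-\nu|x|}\partial_x^kY^\pm\|_{L^2(I_\pm)}\lesssim(E_0+\zeta^2)T^{-\rho}.\tag{5.11}$$

### 5.3 The inner estimate

Put $\tilde u=u-\chi^+Y^+-\chi^-Y^-$. Its initial value $2\chi^+\chi^-u(0)$ is supported in $[-1,1]$. It satisfies $\tilde u_t-L\tilde u=f-\partial_\delta\bar U^0\dot\delta$, where

$$\begin{aligned}f={}&(L^\delta-L)u-(\partial_\delta\bar U^\delta-\partial_\delta\bar U^0)\dot\delta+\sum_\pm(L\chi^\pm-\chi^\pm L_\pm)Y^\pm\\&+\Big[\mathcal M(\bar U^\delta+u)-\mathcal M(\bar U^\delta)-L^\delta u-\sum_\pm\chi^\pm N_x^\pm\Big].\end{aligned}$$

The bracket is quadratic in $(u,u_x,u_{xx})$. For $\pm x\ge1$ it is the difference of the Taylor remainders at $\bar U^\delta$ and at $U_\pm$. So every term is exponentially localized:

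$$|f|\lesssim e^{-\alpha|x|}\Big(\zeta|\dot\delta|+\sum_{k\le2}\Big(\zeta|\partial_x^ku|+\sum_\pm\mathbf 1_{I_\pm}|\partial_x^kY^\pm|\Big)\Big).$$

By (5.2) and (5.11), $\|e^{\nu|x|}f\|_2\lesssim(E_0+\zeta^2)T^{-\rho}$.

Apply Duhamel's formula, (3.1), and $L\partial_\delta\bar U^0=0$, and then add back $\sum\chi^\pm Y^\pm$. For some $b(t)\in\mathbb R^\ell$ we obtain

$$\|u(t)-\partial_\delta\bar U^0b(t)\|_{0,0}\lesssim(E_0+\zeta^2)T^{-\rho}.$$

Pairing with $\psi$ and using (4.1) gives the same bound for $|b(t)|$, hence for $\|u\|_{0,0}$. Lemma 5 now gives $\zeta_0\lesssim E_0+\zeta^2$.

### 5.4 Closing the estimate

The outer and inner estimates give $\zeta\le C(E_0+\zeta^2)$. For small $E_0$, continuity, (5.2) and (F2) show that the solution is global and that

$$\zeta+\zeta_0\lesssim E_0.\tag{5.12}$$

For general $u_0$, approximate in $H^4$ by $C_c^\infty$ data of size $O(E_0)$. The solutions are bounded in $H^4$ and converge in $L^2$ on bounded time intervals, hence in $H^3$. So (5.12) passes to the limit, and all the estimates above hold with $M\lesssim E_0$.

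The bounds on $\delta$ in (1.2) follow from (4.3). Estimate (1.3) follows from (5.10) once we know $m_j=O(E_0)$, because then $|\varphi_x|\lesssim E_0T^{-1/2}\Theta\lesssim E_0\Xi$. If $[u_0]_2\lesssim E_0\langle x\rangle^{-\rho}$, Lemma 4(b) removes the last term of (1.3).

## 6. Diffusion waves: end of the proof of Theorem 1

For incoming $i$ we have $K_i\lesssim D$ on $I_\pm$, so already $|z_i|\lesssim E_0\Psi$. Fix an outgoing $i$. We must find $m_i=O(E_0)$ with $|z_i-\varphi_i|\lesssim E_0\Psi$.

**Step 1: the mass.** Let $f=h+f_0$, so that $|f(y,s)|\lesssim E_0\sigma^{-\rho}\Omega$. Define

$$\mathbf m=\int g\,dy+\int_0^\infty\!\!\int f\,dy\,ds=O(E_0),\qquad m_i=l_i\mathbf m.$$

Let $S_i(x,t)$ denote the kernel of $S_i(t)$. We claim that the first line of (5.7) equals $S_i(x,t)\mathbf m+O(E_0\Psi)$ on $I_\pm$.

Put $\eta=T^{(1-\rho)/2}$, so that $\eta K_i\le\Psi$. Choose $C_0$ such that $\Omega\lesssim|y|^{-\rho}$ for $|y|\ge C_0\sigma$. We split the $(y,s)$ integration into three regions.

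* On $\sigma\ge\sqrt T$, the Duhamel integral is $O(E_0\Psi)$ by Lemma 3(c). This region contributes $O(E_0\eta)$ to $\mathbf m$.
* On $\sigma\le\sqrt T$, $|y|\ge C_0\sqrt T$, we have $\Omega\lesssim(\sqrt T+|y-a_is|)^{-\rho}$. The Duhamel integral is $O(E_0\Psi)$ by (2.5) with $\mu=\sqrt T$. The contribution to $\mathbf m$ is again $O(E_0\eta)$.
* On the remaining region, Lemma 4(a) gives
$$|S_i(x-y,t-s)-S_i(x,t)|\lesssim(|y|+s)T^{-1/2}K_i(x,t).$$
There $\int(|y|+s)\Omega\,dy\lesssim\sigma+T^{1-\rho/2}$. Integrating against $\sigma^{-\rho}ds$ gives a total error $O(E_0\eta K_i)$.

The term $g$ is treated like the last two regions, with $s=0$. This proves the claim.

**Step 2: a scalar equation.** By (5.8), (5.9) and Lemma 4(c), $z_i=l_iz^{(i)}+O(E_0\Xi)$ on $I_\pm$. The second line of (5.7) is $O(E_0\Psi)$ by Lemma 3(c).

The family $l_iS_i-G_il_i$ has order one. By (5.6), (2.4) and Lemma 3(c), replacing $l_iS_i$ by $G_il_i$ in the mass term and in the third line costs at most

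$$CE_0\big(T^{-1/2}\log(1+T)\,K_i+\Psi\big)\lesssim E_0\Psi.$$

Therefore, on $I_\pm$,

$$z_i=m_iG_i-\gamma_i\int_0^t\partial_xG_i(t-s)*z_i^2\,ds+O(E_0\Psi).\tag{6.1}$$

The diffusion wave $\varphi_i$ of mass $m_i$ also satisfies (6.1). For $t\le1$ every term is $O(E_0\Psi)$. For $t\ge1$, start from its Duhamel formula with kernel $G_i^*$. The initial term is $m_iG_i+O(E_0T^{-1/2}K_i)$. In the integral, the range $t-s\le1$ contributes $O(E_0T^{-1/2}K_i)$ with either kernel. On the rest, by Lemma 4(a) and (2.4), replacing $G_i^*$ by $G_i$ costs $O(E_0T^{-1/2}\log(1+T)K_i)$.

**Step 3: comparison.** Let $\mathcal V=\sup_{\mathbb R\times[0,t_1]}|z_i-\varphi_i|/\Psi$, which is finite by (5.1). Off $I_\pm$ we have $z_i=0$ and $|\varphi_i|\lesssim E_0D$. Everywhere,

$$|z_i^2-\varphi_i^2|\lesssim E_0\mathcal V(K_i+\Xi)\Psi\lesssim E_0\mathcal V\big(T^{-\rho/2}K_i+T^{-\rho'}\Theta\big).$$

Subtract the two versions of (6.1). Use (2.4), the bound $\int_0^t\tau^{-1/2}\sigma^{-\rho/2}ds\lesssim\eta$, and Lemma 3(c). The result is $\mathcal V\le CE_0(1+\mathcal V)$. Hence $\mathcal V\lesssim E_0$, uniformly in $t_1$. Summing over modes and signs gives $|v|\lesssim E_0\Psi$, which completes the proof of Theorem 1. ∎

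Since $\|\Psi\|_{L^1}\to0$, conservation gives

$$\int u_0\,dx=\int(\bar U^{\delta_\infty}-\bar U)\,dx+\sum_{\text{outgoing}}m_j^\pm r_j^\pm.\tag{6.2}$$

For pure Lax and overcompressive shocks, $\delta_\infty$ and $m_j^\pm$ are therefore the constants used in [HR, HRZ].

## 7. Proof of Theorem 2

In this section $L=L^{\delta_\infty}$.

**Step 1: an adjoint mode exists.** Take $\pi$ from (F4). Applying (3.1) to the stationary solutions $\partial_\delta\bar U^{\delta_\infty}$ gives the first identity in (1.4). Applying it to both sides of $e^{tL}f-f=\int_0^te^{sL}Lf\,ds$ shows that $t\langle\pi,Lf\rangle$ is bounded. This gives the second identity.

For the third, let $j$ be outgoing. Take $f=g(\cdot-x_0)r_j^\pm$, with $g\in C_c^\infty$, $\int g=1$ and $\pm x_0$ large. With $\chi=\chi^\pm$,

$$e^{tL}f=\chi S(t)f+\int_0^te^{(t-s)L}(L\chi-\chi L_\pm)S(s)f\,ds.$$

The coefficients of $L\chi-\chi L_\pm$ are $O(e^{-\alpha|x|})$, and $S_ir_j$ has order one for $i\ne j$. Let $t\to\infty$, using (3.1) and Lemma 4. We get

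$$|\langle\pi,f\rangle|\lesssim\langle x_0\rangle^{-5}+\int_0^\infty\Big(K_j+\sigma^{-1/2}\sum_{i\ne j}K_i\Big)(-x_0,s)\,ds.$$

Since $j$ is outgoing, the integral of $K_j$ is $O(|x_0|^{1-\rho})$. The other $K_i(-x_0,\cdot)$ have uniformly bounded integrals and tend to zero on bounded intervals as $x_0\to\pm\infty$. So the right side tends to zero, and $\pi_\pm r_j^\pm=0$.

**Step 2: reduction to incoming masses.** Let $\pi$ be any adjoint mode. Equation (4.2) reads

$$u_t=Lu+\mathcal R_x-\partial_\delta\bar U^\delta\dot\delta,\qquad|\mathcal R|\lesssim(|\delta-\delta_\infty|+|u|)(|u|+|u_x|).$$

Pair it with $\pi$ times a cutoff at scale $X$. The terms containing derivatives of the cutoff are $O(X^{-1/2}\|u\|_{H^1})$ and vanish as $X\to\infty$. By (1.4), the localization of $\pi'$, and Theorem 1,

$$\frac d{dt}\big(\langle\pi,u\rangle+\delta\big)=O(E_0^2T^{1-2\rho}).$$

Put $M_i^\pm(t)=\int_{\pm x>0}l_i^\pm u\,dx$. Then

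$$\langle\pi,u\rangle=\sum_\pm\sum_{i\text{ in}}\pi_\pm r_i^\pm M_i^\pm+O(E_0T^{-\rho}),$$

and this tends to zero by Theorem 1. Integrating from $t$ to $\infty$,

$$\delta(t)-\delta_\infty=-\sum_\pm\sum_{i\text{ in}}\pi_\pm r_i^\pm M_i^\pm(t)+O(E_0T^{2-2\rho}).\tag{7.1}$$

**Step 3: the incoming masses.** We may assume that $t$ is large. Consider the left side and an incoming speed $a_i>0$. Put $w=t^{\rho/2}$ and

$$\vartheta(y,s)=\vartheta_0\big((y+a_i(t-s))/w\big).$$

Here $\vartheta_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Since $\vartheta_s+a_i\vartheta_y=0$, equation (5.3) gives

$$\Big[\int\vartheta z_i\,dy\Big]_{s=0}^{s=t}=\int_0^t\!\!\int l_i\big(\vartheta_{yy}B(U_-)z-\vartheta_yN+\vartheta h\big)\,dy\,ds.\tag{7.2}$$

The left side equals $M_i^-(t)-\int_{-\infty}^{-a_it}l_iu_0\,dy$, up to $O(E_0wt^{-\rho})=O(E_0/w)$. The $h$ term is $O(E_0e^{-\nu w})$.

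The measure $-\vartheta_y\,dy\,ds$ is an average, over $y_0\in[w,2w]$, of the measures $ds$ on the segments $y=-y_0-a_i(t-s)$, $0\le s\le t$. On such a segment $R\approx t$, and $d_b\approx t$ for every outgoing speed $b>0$. For outgoing $a_j<0$,

$$y-a_j\sigma=(a_i-a_j)(\sigma-\sigma_j),\qquad\sigma_j=\frac{a_iT+y_0}{a_i-a_j},$$

so $d_{a_j}\approx\sqrt t+|\sigma-\sigma_j|$. Hence $\int\Theta\,ds\lesssim1$ along the segment, and the $\vartheta_{yy}$ term in (7.2) is $O(E_0/w)$.

On the segment we also have $\Psi+\Theta^2\lesssim1/w$ and, by (5.10), $|z_x|\lesssim E_0/w$. Section 6 and (2.2) therefore give

$$l_iN=-\sum_{j\text{ out}}l_i\Gamma(r_j,r_j)\varphi_j^2+O(E_0^2\Theta/w).$$

Substitute $\xi=(a_i-a_j)(\sigma-\sigma_j)/\sqrt\sigma$. This variable is increasing in $s$, and its range contains $|\xi|\le c\sqrt t$. Along the segment,

$$\int_0^t\varphi_j^2\,ds=\int\frac{\Phi_j(\xi)^2\,d\xi}{\sqrt{(a_i-a_j)^2\sigma_j+\xi^2/4}}=\frac{\|\Phi_j\|_2^2}{\sqrt{a_i(a_i-a_j)t}}+O(E_0^2wt^{-3/2}),$$

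and $wt^{-3/2}\le1/w$. The right side of the shock is treated in the same way, with $\vartheta_y$ of the opposite sign. Altogether,

$$M_i^\pm(t)=\int_{\pm y>|a_i|t}l_iu_0\,dy\ \pm\sum_{j\text{ out}}\frac{l_i\Gamma(r_j,r_j)\|\Phi_j\|_2^2}{\sqrt{a_i(a_i-a_j)t}}+O(E_0t^{-\rho/2}).$$

Inserting this in (7.1) proves Theorem 2. ∎

## 8. Optimality

**Corollary 6.** Suppose that one of the following holds.

1. $\rho=3/2$, $u_0$ has compact support, and $\kappa\ne0$.
2. $\rho<3/2$, and $u_0$ vanishes near one end of the line and equals a nonzero multiple of $|x|^{-\rho}r_i^\pm$ near the other end $\pm\infty$, where $i$ is incoming and $\pi_\pm r_i^\pm\ne0$.

Then $|\delta(t)-\delta_\infty|\approx t^{1-\rho}$ for large $t$. Moreover, neither $\dot\delta(t)$ nor

$$\inf_{\delta'\text{ small}}\|U(t)-\bar U^{\delta'}-\varphi(t)\|_{L^2(J)}$$

is $o(t^{-\rho})$. Thus no choice of phase improves the rate in the layer.

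*Proof.* The first claim follows from Theorem 2, and it rules out $\dot\delta=o(t^{-\rho})$. By (4.1),

$$|\delta'-\delta(t)|\lesssim|\langle\psi,U-\bar U^{\delta'}\rangle|.$$

So (4.3) gives $|\dot\delta|\lesssim\|u\|_{L^2(J)}\lesssim\|U-\bar U^{\delta'}\|_{L^2(J)}$. Finally, $\varphi$ is exponentially small on $J$. ∎

**Example: isentropic gas dynamics.** Consider

$$\mathsf v_t-\mathsf u_x=0,\qquad\mathsf u_t+p(\mathsf v)_x=(\mathsf u_x/\mathsf v)_x,\qquad p'<0<p''.$$

Take a 2-shock of speed $\mathsf s>0$ satisfying (D), as all weak shocks do (see [HR]). In the moving frame let $\bar U^\delta=\bar U(\cdot-\delta)$, and put $c=\sqrt{-p'(\mathsf v_-)}>\mathsf s$.

The only outgoing mode is $a_1^-=-c-\mathsf s$, with $r_1=(1,c)^T$. The incoming mode on that side has $a_2^-=c-\mathsf s$, $r_2=(1,-c)^T$ and $l_2=\frac12(1,-1/c)$. Since $U_+-U_-=(\mathsf v_+-\mathsf v_-)(1,-\mathsf s)^T$,

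$$l_2\Gamma(r_1,r_1)=-\frac{p''(\mathsf v_-)}{4c},\qquad\pi r_2=-\frac{2c}{(\mathsf v_+-\mathsf v_-)(c+\mathsf s)}.$$

Hence

$$\kappa=\frac{p''(\mathsf v_-)\,\|\Phi_1^-\|_{L^2}^2}{2(\mathsf v_+-\mathsf v_-)(c+\mathsf s)\sqrt{2c(c-\mathsf s)}}.$$

By (6.2), $\kappa>0$ unless $\int u_0\,dx$ is parallel to $U_+-U_-$. After a generic small compactly supported perturbation, the shock therefore runs ahead of its limiting trajectory by $\kappa t^{-1/2}+O(t^{-3/4})$.
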